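\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\cw}{\operatorname{cw}}

\title{\bf Odd Linear Cycles Do Not Supersaturate\\ in Linear Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jiang and Yepremyan proved that an $n$-vertex linear $r$-graph with $dn$ edges, $d\ge Cn^{1/k}$, contains $\Omega(d^{2k})$ linear cycles of length $2k$. They asked whether it also contains $\Omega(d^{2k+1})$ linear cycles of length $2k+1$. We show that it need not, for all $k\ge2$ and $r\ge3$, throughout the range $n^{1/k}\le d=o(n)$. There are explicit linear $r$-graphs with only $O\big(d^{2k+1}(d/n)^{1/(2k-1)}\big)$ such cycles. The exponent $1/(2k-1)$ cannot be raised above $1/(k-1)$, so its order of magnitude is correct.

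A loss of this order was previously known only conditionally, assuming the existence of nearly optimal hypergraphs of large girth. Our construction uses symmetric matrices of small rank over finite fields instead. It also bounds the Sidorenko gap of every odd linear cycle from below.
\end{abstract}

\section{Introduction}

A supersaturation problem asks how many copies of a fixed graph are forced once the number of edges passes the Tur\'an threshold. For even cycles, the random graph gives the right answer. Bondy and Simonovits \cite{BS} proved that $Cn^{1+1/k}$ edges force a copy of $C_{2k}$. Simonovits (see \cite{ES}) showed that $dn$ edges, with $d\ge Cn^{1/k}$, force $\Omega(d^{2k})$ copies.

An $r$-graph is \emph{linear} if no two of its edges have two common vertices. The \emph{linear cycle} $C^{(r)}_\ell$ is formed from the graph $C_\ell$ by adding $r-2$ private vertices to each edge. Jiang and Yepremyan \cite{JY} extended the theorem of Simonovits to copies of $C^{(r)}_{2k}$ in linear $r$-graphs. For $r\ge3$, Collier-Cartaino, Graber and Jiang \cite{CGJ} had shown that $Cn^{1+1/k}$ edges in a linear $r$-graph also force the odd cycle $C^{(r)}_{2k+1}$. This led to the following problem.

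\begin{question}[\cite{JY}]\label{q}
Fix $k\ge2$ and $r\ge3$. Must an $n$-vertex linear $r$-graph with $dn$ edges, where $d\ge Cn^{1/k}$ and $C$ is large, contain $\Omega(d^{2k+1})$ copies of $C^{(r)}_{2k+1}$?
\end{question}

Mubayi and Solymosi \cite{MS} proved the lower bound $\Omega(d^6/n)$ for $k=2$ and $r=3$; see \cite{Pent} for recent work on this case. In the other direction, Conlon, Lee and Sidorenko \cite{CLS} showed by a perturbation argument that odd linear cycles fail Sidorenko's inequality.

The known route to a substantial loss is to blow up a hypergraph with no Berge cycle of length at most $2k+1$. Assuming that such hypergraphs exist with degree $n^{1/k-o(1)}$, Deng, Han, Nie and Spiro \cite{DHNS} obtained $r$-graphs with very few odd linear cycles. That assumption is open for every $k\ge2$, and it implies the Erd\H os girth conjecture up to a factor $n^{o(1)}$. A blow-up gains nothing unless the degree exceeds $n^{1/(k+1)}$. For $k=2$, Parvatov's hypergraphs of girth six \cite{Par} pass this mark and give a loss of $(d/n)^{1/5-o(1)}$. For $k\ge3$ we know of no construction that passes it.

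Our main result needs no assumption on girth.

\begin{theorem}\label{main}
Given $k\ge2$ and $r\ge3$, there are $c,C>0$ such that the following holds for all large $n$. If $n^{1/k}\le d\le cn$ and $dn$ is an integer, then some $n$-vertex linear $r$-graph with $dn$ edges contains at most
\[
C\,d^{2k+1}\Big(\frac dn\Big)^{\frac1{2k-1}}
\]
copies of $C^{(r)}_{2k+1}$. The same bound holds for the number of closed walks of length $2k+1$ in its shadow.
\end{theorem}

Thus the answer to Question \ref{q} is negative for all $k$ and $r$. For $k=2$ the theorem raises the exponent $1/5$ to $1/3$.

The next bound shows that the exponent is within a factor $2+\frac1{k-1}$ of the truth. For $k=2$ and $r=3$ it is contained in \cite{MS}. We include a short proof for all $k$ in order to calibrate Theorem \ref{main}.

\begin{proposition}\label{lower}
Let $k\ge2$ and $r\ge3$, and let $G$ be an $n$-vertex linear $r$-graph with $dn>0$ edges. Its shadow has at least $d^{2k+1}(d/n)^{1/(k-1)}$ closed walks of length $2k+1$. If $d\ge Cn^{1-1/(2k+2)}$ with $C=C(k,r)$ large, then $G$ contains $\Omega\big(d^{2k+1}(d/n)^{1/(k-1)}\big)$ copies of $C^{(r)}_{2k+1}$.
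\end{proposition}

We do not determine the exact exponent.

Theorem \ref{main} has two further consequences. The first concerns the asymmetric removal lemma of Gishboliner, Shapira and Wigderson \cite{GSW}: a graph that is $\varepsilon$-far from triangle-free has at least $\varepsilon^{O(k)}n^{2k+1}$ copies of $C_{2k+1}$. The shadow of a linear $3$-graph with $\varepsilon n^2$ edges has $\varepsilon n^2$ edge-disjoint triangles. So the exponent of $\varepsilon$ in this lemma must be at least $2k+1+\frac1{2k-1}$.

The second concerns general $r$-graphs. Write $\tau_F(H)$ for the homomorphism density of $F$ in $H$, and $K$ for a single edge. The \emph{Sidorenko gap} $s(F)$ is the supremum of all $s$ such that $\tau_F(H)=\tau_K(H)^{e(F)+s}>0$ for some $H$. Nie and Spiro \cite{NS} showed that lower bounds on $s(F)$ give lower bounds on Tur\'an numbers in random hypergraphs. The conditional construction of \cite{DHNS} gives $s(C^{(r)}_{2k+1})\ge 1/((r-1)k-1)$. We obtain about half of this unconditionally.

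\begin{corollary}\label{gap}
For all $k\ge2$ and $r\ge3$ we have $\displaystyle s\big(C^{(r)}_{2k+1}\big)\ge\frac1{(r-1)(2k+1)-2}$.
\end{corollary}

Our hypergraphs are Cayley systems (Definition \ref{cayley}) over a fixed prime field. They have many short cycles, but every closed walk of length $2k+1$ has its labels in an affine subspace of dimension at most $k-1$. This leaves only as many closed walks, up to a constant factor, as large girth would.

The algebra comes from coding theory. The quadratic forms that we use are of the kind found in the rank-metric codes of Delsarte and Goethals \cite{DG} and Schmidt \cite{Sch}. Confining the solutions of a system of checks to a small affine subspace is an idea used by Yekhanin and Dumer \cite{YD}. For $k=2$ in characteristic three, our parameters match those of the known ternary codes of distance six surveyed in \cite{YD}.

Finally, we show that systems of this type cannot close the gap. At $d=\Theta(n^{1/k})$, Proposition \ref{lower} guarantees $\Omega(n^2)$ closed walks. In fixed characteristic there are polynomially more.

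\begin{theorem}\label{barrier}
Given $k\ge2$, $r\ge3$ and a prime $p\ge r$, there is $\gamma>0$ such that the following holds for large $M$. If $W=\F_p^M$ and $A\subseteq W$ has $|A|\ge|W|^{1/(2k)}$, then the shadow of the Cayley system $G(W,A)$ has at least $|A|^{2k}|W|^{\gamma}$ closed walks of length $2k+1$.
\end{theorem}

The proof applies the polynomial method of Croot, Lev and Pach \cite{CLP} and Ellenberg and Gijswijt \cite{EG}.

Section \ref{s:not} fixes notation. Section \ref{s:con} contains the construction and proves Theorem \ref{main} and Corollary \ref{gap}. Section \ref{s:low} proves the two lower bounds, and Section \ref{s:end} has concluding remarks.

\section{Notation and Definitions}\label{s:not}

Throughout, $k\ge2$ and $r\ge3$ are fixed and $\ell=2k+1$. Implicit constants depend only on $k$, $r$ and the prime $p$.

The \emph{shadow} of an $r$-graph $G$ is the graph in which two distinct vertices are adjacent if some edge of $G$ contains both. We write $\cw(G)$ for the number of sequences $(v_0,\dots,v_\ell)$ with $v_\ell=v_0$ in which consecutive vertices are adjacent in the shadow. If $G$ is linear, an adjacent pair lies in a unique edge. Hence $G$ has at most $\cw(G)$ copies of $C^{(r)}_\ell$.

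\begin{definition}\label{cayley}
Let $p\ge r$ be a prime, let $W$ be a finite vector space over $\F_p$, and let $A\subseteq W$. The \emph{Cayley system} $G(W,A)$ is the $r$-partite $r$-graph on $[r]\times W$ with edges
\[
\{(1,w+a),(2,w+2a),\dots,(r,w+ra)\}\qquad(w\in W,\ a\in A).
\]
We call $a$ the \emph{label} of this edge.
\end{definition}

The numbers $1,\dots,r$ are distinct modulo $p$, so any two vertices of an edge determine $w$ and $a$. Thus $G(W,A)$ is linear and $|A|$-regular, and it has $|W||A|$ edges.

A step in the shadow from part $i$ to part $j$, along an edge with label $a$, adds $(j-i)a$ to the second coordinate. So a walk is determined by its first vertex, its sequence of parts and its labels. If a closed walk visits the parts $i_0,\dots,i_\ell=i_0$ and has labels $a_1,\dots,a_\ell$, then
\begin{equation}\label{walk}
\sum_{j=1}^\ell c_ja_j=0,\qquad\text{where } c_j=i_j-i_{j-1}\in\F_p^\times\ \text{ and }\ \sum_{j=1}^\ell c_j=0 .
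\end{equation}

\section{Linear hypergraphs with few odd cycles}\label{s:con}

\subsection{Preliminary Lemmas}

Let $p$ be the least prime with $p\ge r$. Let $h$ be a positive integer, and put $q=p^{2h}$. For a negative integer $s$, the map $x\mapsto x^{p^s}$ on $\F_q$ is understood as a power of the inverse of the Frobenius automorphism. Define
\[
W=\F_q\times\F_{p^h}\times\F_q^{\,k-1},\qquad
\varphi(x)=\big(x,\ x^{1+p^h},\ x^{1+p^{h+1}},\ \dots,\ x^{1+p^{h+k-1}}\big).
\]
The second coordinate of $\varphi(x)$ is the norm of $x$, so it does lie in $\F_{p^h}$. Hence $\varphi$ maps $\F_q$ injectively into $W$, and
\begin{equation}\label{size}
|W|=q^{k+1/2}.
\end{equation}
The half in this exponent is the source of the saving in Theorem \ref{main}.

We first recall the nonvanishing of the Moore determinant.

\begin{lemma}\label{moore}
Let $e_1,\dots,e_m\in\F_q$ be linearly independent over $\F_p$, and let $f_1,\dots,f_m\in\F_q$. If $\sum_b f_be_b^{p^s}=0$ for $m$ consecutive integers $s$, then $f_1=\dots=f_m=0$.
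\end{lemma}

\begin{proof}
Applying a power of the Frobenius automorphism to the $e_b$ preserves their independence. So we may assume that the integers are $0,\dots,m-1$. Suppose that the matrix $(e_b^{p^s})_{s,b}$ is singular. A relation among its rows gives a nonzero polynomial $\sum_{s<m}\alpha_sX^{p^s}$ vanishing at every $e_b$. This polynomial is $\F_p$-linear, so it has at least $p^m$ roots. But its degree is at most $p^{m-1}$, a contradiction.
\end{proof}

The next lemma is the key step. It holds for all choices of coefficients, which lets one set of labels handle every type of closed walk.

\begin{lemma}\label{key}
Let $c_1,\dots,c_\ell\in\F_p^\times$ have sum zero, and let $x_1,\dots,x_\ell\in\F_q$ satisfy $\sum_ic_i\varphi(x_i)=0$. Then $x_1,\dots,x_\ell$ lie in an affine $\F_p$-subspace of dimension at most $k-1$.
\end{lemma}

\begin{proof}
Put $y_i=x_i-x_\ell$. The first coordinate of $\varphi$ gives $\sum c_ix_i=0$, and hence $\sum c_iy_i=0$. We claim that
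\begin{equation}\label{quad}
\sum_{i=1}^\ell c_i\,y_i^{1+p^s}=0\qquad\text{for all } h-k+1\le s\le h+k-1 .
\end{equation}
For $s=h+j$ with $0\le j\le k-1$, the left side equals
\[
\sum_i c_ix_i^{1+p^s}-x_\ell\Big(\sum_i c_ix_i\Big)^{p^s}-x_\ell^{p^s}\sum_i c_ix_i+x_\ell^{1+p^s}\sum_i c_i ,
\]
and all four terms vanish. Now raise this identity to the power $p^{h-j}$. The $c_i$ are fixed, and $(y^{1+p^{h+j}})^{p^{h-j}}=y^{1+p^{h-j}}$ for $y\in\F_q$. We obtain the identity for $s=h-j$, which proves \eqref{quad}.

Let $e_1,\dots,e_m$ be a basis for the $\F_p$-span of the $y_i$. Since $y_\ell=0$ and $\sum c_iy_i=0$, we have $m\le\ell-2=2k-1$. Write $y_i=\sum_a u_{ia}e_a$ with $u_{ia}\in\F_p$, and set
\[
B_{ab}=\sum_{i=1}^\ell c_iu_{ia}u_{ib}\in\F_p .
\]
Then \eqref{quad} says that
\[
\sum_{b=1}^m\Big(\sum_{a=1}^m B_{ab}e_a\Big)e_b^{p^s}=0
\]
for $2k-1\ge m$ consecutive values of $s$. By Lemma \ref{moore}, each inner sum is zero. The $e_a$ are independent, so $B_{ab}=0$ for all $a,b$.

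Equip $\F_p^\ell$ with the nondegenerate bilinear form $\langle z,z'\rangle=\sum c_iz_iz_i'$. Consider the vectors $u_a=(u_{1a},\dots,u_{\ell a})$ for $a\in[m]$, and the all-ones vector $\mathbf 1$. We have just shown that $\langle u_a,u_b\rangle=0$. Also $\langle u_a,\mathbf 1\rangle=0$ because $\sum c_iy_i=0$, and $\langle\mathbf 1,\mathbf 1\rangle=\sum c_i=0$.

The $u_a$ are independent, because the $y_i$ span a space of dimension $m$. Each $u_a$ has last coordinate zero, so $\mathbf 1$ is not in their span. We have found a totally isotropic subspace of dimension $m+1$. Therefore $m+1\le\lfloor\ell/2\rfloor=k$.
\end{proof}

\begin{lemma}\label{base}
The linear $r$-graph $G_q=G(W,\varphi(\F_q))$ has $rq^{k+1/2}$ vertices and $q^{k+3/2}$ edges, and
\[
\cw(G_q)=O\big(q^{2k+1/2}\big).
\]
\end{lemma}

\begin{proof}
The numbers of vertices and edges follow from \eqref{size}. A closed walk has $r|W|$ choices for its first vertex and at most $r^{\ell}$ choices for its sequence of parts. Let its labels be $\varphi(x_1),\dots,\varphi(x_\ell)$. By \eqref{walk} and Lemma \ref{key}, we can write
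\[
x_i=x+\sum_{a=1}^{k-1}u_{ia}e_a\qquad\text{with } x,e_1,\dots,e_{k-1}\in\F_q\ \text{ and }\ u_{ia}\in\F_p .
\]
So there are at most $p^{\ell(k-1)}q^k$ choices for the labels. Hence $\cw(G_q)=O(|W|q^k)$.
\end{proof}

A random linear $r$-graph of degree $q$ on the same number of vertices would have about $q^{2k+1}$ such closed walks. So $G_q$ saves a factor $\sqrt q$. A standard blow-up carries this saving to higher densities.

\begin{lemma}\label{blow}
For every prime $t\ge r$ there is a linear $r$-graph $G_{q,t}$ with $rq^{k+1/2}t$ vertices and $q^{k+3/2}t^2$ edges such that $\cw(G_{q,t})=O\big((qt)^{2k+1}q^{-1/2}\big)$.
\end{lemma}

\begin{proof}
Take the vertex set $V(G_q)\times\F_t$. For each edge $\{v_1,\dots,v_r\}$ of $G_q$, with $v_i$ in part $i$, and each $\alpha,\beta\in\F_t$, include the edge $\{(v_i,\alpha+i\beta):i\in[r]\}$. Two vertices of this edge determine the edge of $G_q$, and then $\alpha$ and $\beta$. So $G_{q,t}$ is linear.

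A closed walk in the shadow of $G_{q,t}$ projects to one in the shadow of $G_q$. Each closed walk of length $\ell$ has at most $t^\ell$ preimages. Now apply Lemma \ref{base}.
\end{proof}

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{gap}}

\begin{proof}[Proof of Theorem \ref{main}]
Let $q$ be the largest power of $p^2$ such that
\begin{equation}\label{choice}
q^{k-1/2}\le\frac{n}{4r^2d}.
\end{equation}
If $c$ is small enough, then $q\ge p^2$. By maximality, $q^{k-1/2}=\Theta(n/d)$.

Put $T=n/(rq^{k+1/2})$. Since $d\ge n^{1/k}$, inequality \eqref{choice} gives
\[
q^{k+1/2}\le n^{\frac{k-1}{k}\cdot\frac{2k+1}{2k-1}}=n^{1-\frac1{k(2k-1)}}.
\]
Thus $T\ge2r$ for large $n$. By Bertrand's postulate there is a prime $t$ with $T/2\le t\le T$, and then $t\ge r$.

The $r$-graph $G_{q,t}$ has at most $n$ vertices. By \eqref{choice}, its number of edges is
\[
q^{k+3/2}t^2\ge\frac{n^2}{4r^2q^{k-1/2}}\ge dn .
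\]
Moreover $qt\le n/(rq^{k-1/2})=O(d)$ and $q^{-1/2}=\Theta\big((d/n)^{1/(2k-1)}\big)$. Lemma \ref{blow} now gives
\[
\cw(G_{q,t})=O\big(d^{2k+1}(d/n)^{1/(2k-1)}\big).
\]
Add isolated vertices and delete edges to reach exactly $n$ vertices and $dn$ edges. Neither operation increases $\cw$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gap}]
Let $F=C^{(r)}_\ell$ and $N=rq^{k+1/2}$. A homomorphism from $F$ to $G_q$ consists of a closed walk of length $\ell$, together with a placement of the $r-2$ private vertices of each edge. So there are $((r-2)!)^\ell\cw(G_q)$ homomorphisms. This number is positive because the shadow contains a triangle.

The $r$-graph $F$ has $(r-1)\ell$ vertices, and $\tau_K(G_q)=\Theta(q/N^{r-1})$. By Lemma \ref{base},
\[
\tau_F(G_q)=O\big(\tau_K(G_q)^{\ell}\,q^{-1/2}\big),\qquad
\tau_K(G_q)=\Theta\big(q^{\,1-(r-1)(k+1/2)}\big).
\]
Letting $q\to\infty$ gives $s(F)\ge\frac{1/2}{(r-1)(k+1/2)-1}$, as required.
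\end{proof}

\section{Lower bounds}\label{s:low}

\subsection{Proof of Proposition \ref{lower}}

We use $H(\cdot)$ for entropy and $I(\cdot\,;\cdot)$ for mutual information. Let $X_0,X_1,\dots$ be the stationary simple random walk on the shadow of $G$. Put
\[
E=H(X_0),\qquad h_j=H(X_j\mid X_0),\qquad D=h_1 .
\]
Then $h_j\le E\le\log n$. The pair $(X_0,X_1)$ is uniform on $r(r-1)dn$ ordered pairs, so $D\ge\log d$.

By stationarity and the Markov property,
\[
h_{j+1}-h_j=I(X_1;X_{j+1})-I(X_0;X_{j+1})=I(X_1;X_{j+1}\mid X_0).
\]
By data processing, this is nonincreasing in $j$. Hence
\begin{equation}\label{concave}
h_k-h_{k-1}\le\frac{h_k-h_1}{k-1}\le\frac{E-D}{k-1}.
\end{equation}

Choose $Y$ uniformly from the other $r-2$ vertices of the edge containing $X_{k-1}$ and $X_k$. Then $(X_0,\dots,X_{k-1},Y)$ has the same law as $(X_0,\dots,X_k)$. The pair $X_k,Y$ leaves at most $r-2$ choices for $X_{k-1}$, so
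\[
H(X_k,Y\mid X_0)\ge H(X_{k-1},X_k,Y\mid X_0)-\log(r-2)=h_{k-1}+D .
\]

Sample the triple $(X_0,X_k,Y)$. Given this triple, independently sample two walks of length $k$, one from $X_0$ to $X_k$ and one from $X_0$ to $Y$. Each has the law of the random walk conditioned on its ends. Together with the pair $X_kY$, they form a closed walk of length $2k+1$. Each of the two walks contributes conditional entropy $kD-h_k$. Using \eqref{concave},
\begin{align*}
\log\cw(G)&\ge E+(h_{k-1}+D)+2(kD-h_k)\\
&=(2k+1)D+(E-h_k)-(h_k-h_{k-1})\\
&\ge(2k+1)\log d-\frac{\log n-\log d}{k-1}.
\end{align*}
This proves the first statement.

For the second, consider a closed walk $v_0\dots v_\ell$, and let $f_i$ be the edge containing $v_{i-1}$ and $v_i$. It yields a linear cycle unless one of the following happens.
\begin{enumerate}
\item Two of $v_1,\dots,v_\ell$ are equal.
\item Some $f_i$ contains a vertex $v_j$ other than its two ends.
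\item Two edges $f_i,f_j$ with $i\ne j$ share a vertex $u$ outside the walk.
\end{enumerate}
In the first two cases, one vertex of the walk has $O(1)$ choices once the others are fixed. In the third case, let $v$ be an end of $f_j$ that is not an end of $f_i$. The other vertices of the walk determine $f_i$, which leaves at most $r$ choices for $u$. Then $u$ and the other end of $f_j$ determine $f_j$, which leaves at most $r$ choices for $v$.

So only $O(n^{2k})$ closed walks fail. For $d\ge Cn^{1-1/(2k+2)}$ we have
\[
d^{2k+1}(d/n)^{1/(k-1)}\ge n^{2k+1}(d/n)^{2k+2}\ge C^{2k+2}n^{2k}.
\]
If $C$ is large, at least half of the closed walks therefore yield linear cycles. Each cycle arises from $2\ell$ walks. \qed

\subsection{Proof of Theorem \ref{barrier}}

\begin{lemma}\label{rank}
An $N\times N$ matrix with no zero on the diagonal, and with $T$ nonzero entries in all, has rank at least $N^2/T$.
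\end{lemma}

\begin{proof}
Let row $i$ have $t_i$ nonzero entries. Order the indices at random. Keep $i$ if it precedes every other index at which row $i$ is nonzero. The kept indices span a triangular submatrix with nonzero diagonal. Their expected number is $\sum 1/t_i\ge N^2/T$.
\end{proof}

Every function $W\to\F_p$ is a unique polynomial of degree less than $p$ in each variable. Let $m(x)$ count the monomials of this kind with total degree at most $x$. Fix $\alpha=\alpha(p,k)>0$ so small that $m(\alpha M)\le\frac12|W|^{1/(2k)}$ for large $M$.

The polynomials of degree at most $\Delta=(p-1-\alpha)M$ form a subspace of codimension at most $m(\alpha M)\le|A|/2$. Those among them that vanish outside $A$ thus form a space of dimension at least $|A|/2$. This space contains a function $f$ whose support $A'\subseteq A$ has $|A'|\ge|A|/2$.

Every monomial of $f(v-u)$ has degree at most $\Delta/2$ in $u$ or in $v$. As in \cite{CLP}, it follows that the matrix $(f(v-u))_{u,v\in W}$ has rank at most $2m(\Delta/2)$. By Hoeffding's inequality,
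\[
\rho:=2m(\Delta/2)\le2|W|\exp\Big(-\frac{\alpha^2M}{2(p-1)^2}\Big).
\]

Fix a sequence of parts $i_0,\dots,i_{k-1}$ alternating between $1$ and $2$, with $i_{k-1}=1$. Fix also a vertex $z$ in part $i_0$. For $P=(a_1,\dots,a_k)\in A^{k-1}\times A'$, walk from $z$ through these parts with labels $a_1,\dots,a_{k-1}$. Suppose that this walk ends at $(1,w)$. Put
\[
u(P)=w+a_k,\qquad v(P)=w+2a_k .
\]
Then $(2,u(P))$ and $(3,v(P))$ lie in the edge with label $a_k$ through $(1,w)$.

Consider the matrix with entries $f\big(v(P')-u(P)\big)$. Its rank is at most $\rho$, and its diagonal entries are $f(a_k)\ne0$. A nonzero entry means that $(2,u(P))$ and $(3,v(P'))$ are adjacent. It therefore gives a closed walk of length $2k+1$ from $z$, and this walk determines $P$ and $P'$.

By Lemma \ref{rank}, there are at least $|A|^{2k}/(4\rho)$ closed walks from $z$. Summing over $z$ gives
\[
\cw(G(W,A))\ge\frac18|A|^{2k}\exp\Big(\frac{\alpha^2M}{2(p-1)^2}\Big),
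\]
and the theorem follows. \qed

\section{Concluding remarks}\label{s:end}

The construction is sharp among pseudorandom hosts. Suppose that the shadow of a $D$-regular $r$-partite linear $r$-graph on $n$ vertices has the eigenvalues $(r-1)D$ and $-D$, the latter $r-1$ times, and that all its other eigenvalues are $O(\sqrt D)$. Taking the trace gives
\[
\cw=\big((r-1)^{2k+1}-(r-1)\big)D^{2k+1}+O\big(nD^{k+1/2}\big).
\]
So the random count holds once $D\ge Cn^{2/(2k+1)}$. The hypergraph $G_q$ has degree $\Theta(n^{2/(2k+1)})$ and misses the random count by a power of $n$.

To see that $G_q$ has such a spectrum, note that the characters $\chi$ of $W$ split its adjacency matrix into $r\times r$ blocks. Their off-diagonal entries are $\sum_x\chi((j-i)\varphi(x))$. For nontrivial $\chi$, such a sum is either zero or a quadratic Gauss sum. The radical of the quadratic form is the kernel of a nonzero map $\sum_{|s-h|<k}\beta_sy^{p^s}$, so it has at most $p^{2k-2}$ elements. Hence the sum has modulus at most $p^{k-1}\sqrt q$.

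The main problem left open is the exact exponent.

\begin{question}
Can the exponent $1/(2k-1)$ in Theorem \ref{main} be replaced by $1/(k-1)-o(1)$?
\end{question}

Hypergraphs with girth $2k+2$ and degree $n^{1/k-o(1)}$ would give a positive answer. Whether they exist is open already for $k=2$ (see \cite{CFSZ,Par}). Our proof shows that large girth is not needed to obtain the right order of the exponent. By Theorem \ref{barrier}, however, Cayley systems with only $n^{2+o(1)}$ closed walks at degree $n^{1/k}$ do not exist in fixed characteristic. The triangle case behaves in the same way, since Behrend's construction has no analogue in fixed characteristic \cite{EG}.

\end{document}
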